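\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}

\swapnumbers \theoremstyle{definition}
\newtheorem{s}{}[subsection]
\theoremstyle{plain}
\newtheorem{thm}[s]{Theorem}
\newtheorem{prop}[s]{Proposition}
\newtheorem{lem}[s]{Lemma}
\newtheorem{cor}[s]{Corollary}

\newcommand{\g}{{\mathfrak g}}
\newcommand{\fj}{{\mathfrak j}}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\ft}{{\mathfrak t}}
\newcommand{\fz}{{\mathfrak z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\G}{{\mathbb G}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\Gr}{{\mathrm{Gr}}}
\newcommand{\oGr}{\overline{\mathrm{Gr}}}
\newcommand{\Ad}{{\mathrm{Ad}}}
\newcommand{\ad}{{\mathrm{ad}}}
\newcommand{\res}{{\mathrm{Res}}}
\newcommand{\reg}{{\mathrm{reg}}}

\title[Demazure modules, fixed points and affine Springer fibers]
{\bf Level one Demazure modules, $T$-fixed point subschemes and affine Springer fibers}
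\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $G$ be a simply-connected simple group of type $A$, $D$ or $E$ with
maximal torus $T$, and let $\cL$ be the level one line bundle on its affine
Grassmannian. We prove that for the closure $X$ of any Iwahori orbit, and
over any base ring, the sections of $\cL$ on $X$ restrict isomorphically to
the fixed point subscheme $X^T$. This extends theorems of Zhu and of
Besson--Hong, with a proof that is uniform in the type. Over $\C$ we then
answer two questions of Zhu. The sections of $\cL$ on the affine Springer
fiber of any regular semisimple element, if this fiber is nonempty, form the
dual of the basic representation. The analogous statement for intersections
with spherical Schubert varieties holds throughout a conjugacy class exactly
when the fiber has dimension zero.
\end{abstract}
\maketitle

\section*{Introduction}
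\subsection{Zhu's duality}

\begin{s}
Let $G$ be a simply-connected simple group of type $A$, $D$ or $E$, for the
moment over $\C$. Let $T$ be a maximal torus and $\cL$ the ample generator
of the Picard group of the affine Grassmannian $\Gr_G$. The space
$\Gamma(\Gr_G,\cL)$ is dual to the basic representation $V$ of the affine
algebra $\hat\g$. By Frenkel--Kac and Segal \cite{FK,Se}, $V$ is a sum of
Fock modules over the homogeneous Heisenberg algebra, one for each element
of the coroot lattice. Zhu \cite[Theorem 3.1.2]{Zhu} proved this
geometrically, in the form of an isomorphism
\begin{equation}\label{FKS}
\Gamma(\Gr_G,\cL)\xrightarrow{\ \sim\ }\Gamma(\Gr_T,\cL).
\end{equation}

The main theorem of \cite{Zhu} is a finite-dimensional refinement of
(\ref{FKS}). For a dominant coweight $\lambda$, let $\oGr^\lambda$ be the
spherical Schubert variety in the affine Grassmannian of the adjoint group.
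Zhu showed that
\begin{equation}\label{zhu}
\Gamma(\oGr^\lambda,\cL)\to\Gamma((\oGr^\lambda)^T,\cL)
\end{equation}
is bijective in types $A$ and $D$ and for some $\lambda$ in type $E$, and he
expected it to be bijective for all $\lambda$. His proof reduces to
fundamental coweights and treats these case by case. Besson and Hong
\cite{BH2} completed type $E_6$, using a computer verification by Scrimshaw,
and deduced a version for twisted groups.
\end{s}

\begin{s}
The ind-scheme $\Gr_T$ is also the affine Springer fiber of a regular
element of $\mathrm{Lie}\,T$. This led Zhu \cite[\S0.3]{Zhu} to ask whether,
for any regular semisimple $u\in\g(\K)$ with affine Springer fiber $\Gr_u$,
the maps
\begin{equation}\label{Q1}
\Gamma(\Gr_G,\cL)\to\Gamma(\Gr_u,\cL),
\end{equation}
\begin{equation}\label{Q2}
\Gamma(\oGr^\lambda,\cL)\to\Gamma(\oGr^\lambda\cap\Gr_u,\cL)
\end{equation}
are bijective. Here $\K=\C((t))$, $\cO=\C[[t]]$, and $\Gr_u$ has its natural
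nonreduced structure. For (\ref{Q1}) one must assume that $\Gr_u$ is
nonempty. For (\ref{Q2}) the case $\lambda=0$ forces $u\in\g(\cO)$.
\end{s}

\subsection{Main Results}

\begin{s}
In this paper a \emph{Schubert variety} is the closure of an Iwahori orbit
in $\Gr_G$. It is defined over $\Z$, hence over any commutative ring. Each
$\oGr^\lambda$ is a translate of such a variety (see \ref{components}), so
our first theorem contains (\ref{zhu}) for every $\lambda$.
\end{s}

\begin{thm}\label{A}
Let $G$ be a split simply-connected simple group of type $A$, $D$ or $E$
over a commutative ring $k$, and let $T$ be its split maximal torus. For
every Schubert variety $X\subset\Gr_G$, the restriction map
\[\Gamma(X,\cL)\to\Gamma(X^T,\cL)\]
is an isomorphism.
\end{thm}

\begin{cor}\label{flat}
The scheme $X^T$ is finite and flat over $\Z$. Over any field, its length at
the fixed point $s^\mu$ is the multiplicity of the weight $-\iota\mu$ in the
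complex Demazure module $\Gamma(X_\C,\cL)^*$.
\end{cor}

The other two theorems are over $\C$. The first answers Zhu's question
(\ref{Q1}) with no restriction on the dimension of the fiber or on the type
of the centralizer of $u$.

\begin{thm}\label{B}
Let $u\in\g(\K)$ be regular semisimple with $\Gr_u\neq\emptyset$. Then
(\ref{Q1}) is an isomorphism.
\end{thm}

\begin{thm}\label{C}
Let $u\in\g(\cO)$ be regular semisimple as an element of $\g(\K)$.

(i) If $\dim\Gr_u=0$, then (\ref{Q2}) is an isomorphism for every dominant
coweight $\lambda$.

(ii) If $\dim\Gr_u>0$ and $u(0)\in\g$ is regular, then (\ref{Q2}) is not
injective when $\lambda$ is the highest coroot.
\end{thm}

A regular semisimple conjugacy class that meets $\g(\cO)$ contains an
element $u\in\g(\cO)$ with $u(0)$ regular. Hence (\ref{Q2}) is bijective for
all $\lambda$ and all integral members of the class if and only if the fiber
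has dimension zero. We do not classify the individual pairs $(u,\lambda)$
for which it is bijective when the dimension is positive.

\subsection{The method and earlier work}

\begin{s}
The group $T_{\ad}(k[[t]])$ acts trivially on $\Gr_T$, so it acts on
$\cL|_{\Gr_T}$ through multiplication by functions. These functions span the
coordinate ring of $X^T$. This is a form of Contou-Carr\`ere duality
\cite{CC}, which we check directly. It follows that invariant subspaces of
$\Gamma(X^T,\cL)$ are submodules. On the other hand, Schubert varieties are
cut out by linear equations \cite{Ra,Li}. Together, these facts let us pass
from (\ref{FKS}) to every Schubert variety. The Heisenberg action already
plays a role in \cite{Zhu,BH2}, and equations of Schubert varieties are used
to compute tangent spaces in \cite[\S4]{HLR}.

Two further results should be compared with Theorem \ref{A}. The agreement
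between the \emph{set} $X^T(\C)$ and the set of weights of the Demazure
module is in \cite{BH1}. Also, (\ref{zhu}) is closely related to Hikita's
conjecture for slices in $\Gr_G$ \cite{KTWWY}. A proof of that conjecture
for all quivers appears in the recent preprint \cite{OAI}; see also
\cite{VV}. By a dimension count it should give (\ref{zhu}) over $\C$ in
types $E_7$ and $E_8$, so we claim no priority for this special case. We do
not use these results.
\end{s}

\begin{s}
For Theorem \ref{B}, we regard the dual of (\ref{Q1}) as a map of modules
over the Heisenberg group attached to $u$. We turn any map between these
modules into an equivariant $V$-valued function on a space of arcs in $\g$.
Such functions are controlled by a vanishing theorem of
Fishel--Grojnowski--Teleman \cite{FGT} and by the results of Musta\c t\u a
and Eisenbud--Frenkel \cite{Mu} on jets of the nilpotent cone. Along the way
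we recover the theorem of Kac and Peterson \cite{KP} that $V$ is irreducible
under every such Heisenberg group, an application proposed in \cite{Zhu}.
Their theorem implies that (\ref{Q1}) is injective. The new assertion is
surjectivity.
\end{s}

\subsection{Contents}
Section \ref{recall} lists the facts we need about affine Grassmannians.
Theorem \ref{A} is proved in \S\ref{proofA}, Theorem \ref{B} in
\S\ref{proofB}, and Theorem \ref{C} in \S\ref{proofC}.

\subsection{Notation and Conventions}
We mostly follow \cite{Zhu}. The group $G$ is always simply-connected of
type $A$, $D$ or $E$, of rank $r$, with adjoint group $G_{\ad}\supset
T_{\ad}$ and coroot lattice $R_G$. We write $\alpha_i$, $\check\alpha_i$ and
$\omega_i$ for the simple coroots, simple roots and fundamental coweights,
and $\theta$, $\check\theta$ for the highest coroot and root. The invariant
form satisfies $(\theta,\theta)=2$, and $\iota\mu=(\mu,\cdot)$.

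For a ring $R$ put $G_\K(R)=G(R((t)))$ and $G_\cO(R)=G(R[[t]])$. The image
of $t^\mu$ in $\Gr_G=G_\K/G_\cO$ is $s^\mu$. Intersections and fixed loci
are scheme-theoretic. An \emph{Artinian ring} means a finite-dimensional
local $\C$-algebra.

\section{Affine Grassmannians}\label{recall}
\subsection{Schubert varieties}

\begin{thm}\label{facts}
(1) A Schubert variety $X$ is flat and projective over $\Z$, and its
geometric fibers are the reduced orbit closures. Over a field, the
ind-scheme $\Gr_G$ is the increasing union of a sequence of Schubert
varieties.

(2) The line bundle $\cL$ is defined over $\Z$ and generates
$\mathrm{Pic}(\Gr_G)$ over every field. It is globally generated on $X$, and
$\Gamma(X,\cL)$ is a free $\Z$-module whose formation commutes with base
change.

(3) Let $X\subset X'$ be Schubert varieties over $\C$, and let
$\mathcal I\subset\cO_{X'}$ be the ideal of $X$. Then
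$\Gamma(X',\cL)\to\Gamma(X,\cL)$ is surjective, and its kernel generates the
sheaf $\mathcal I\otimes\cL$.
\end{thm}

For (1), (2) and the comparison with Kac--Moody Schubert varieties, see
\cite{Fa,Ma}. Part (3) is due to Ramanathan \cite{Ra} in finite type. For
symmetrizable Kac--Moody algebras it is part of Littelmann's standard
monomial theory \cite{Li}. Indeed, $\Gamma(X',\cL^{\otimes n})$ has a basis
of monomials in sections of $\cL$. Some of these restrict to a basis of
$\Gamma(X,\cL^{\otimes n})$, and each of the others has a factor vanishing
on $X$. See also \cite[\S4]{HLR}.

\begin{s}\label{components}
Over $\C$, each component of $\Gr_{G_{\ad}}$ is $n\cdot\Gr_G$ for some
$n\in G_{\ad}(\K)$ normalizing $T_{\ad}$ and the Iwahori subgroup.
Translation by $n^{-1}$ carries the varieties $\oGr^\lambda$ in this
component to Schubert varieties exhausting $\Gr_G$. It respects $\cL$ and
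$T$-fixed subschemes, and it replaces $u$ by $\Ad(n^{-1})u$. We may
therefore work in $\Gr_G$ throughout.
\end{s}

\subsection{Fixed points and affine Springer fibers}
Over $\C$ the next lemma is contained in \cite[Theorem 1.3.4]{Zhu}.

\begin{lem}\label{fixed}
Over any field, $(\Gr_G)^T=\Gr_T$.
\end{lem}
\begin{proof}
The functor $R\mapsto\ker(G(R[t^{-1}])\to G(R))$ is an open neighborhood of
$s^0$ on which $T$ acts by conjugation, and its translates by the $t^\mu$
cover $\Gr_G$ \cite{Fa}. The scheme-theoretic centralizer of $T$ in $G$ is
$T$. So the fixed locus of this chart is the corresponding chart of $\Gr_T$.
\end{proof}

\begin{s}\label{basic}
Work over $\C$. For a closed ind-subscheme $Y\subset\Gr_G$ put
\[V(Y)=\varinjlim_X\Gamma(X\cap Y,\cL)^*,\]
where $X$ runs over the Schubert varieties. Then $\Gamma(Y,\cL)=V(Y)^*$. By
the Borel--Weil theorem \cite{Ku,Ma}, $V=V(\Gr_G)$ is the basic
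representation. Let $v_0$ be its vacuum vector.

The lifts to $\cL$ of elements of $G_\K$ form a central extension $\hat G$
of $G_\K$ by $\G_m$, which acts on $V$; see \cite{LS}. We split it over
$G_\cO$ by requiring that $v_0$ be fixed. The orbit of the line $\C v_0$
embeds $\Gr_G$ in $\mathbb P(V)$, with $\cL^{-1}$ as tautological bundle.
The adjoint action on $\hat\g=\g(\K)\oplus\C K$ is
\begin{equation}\label{cocycle}
g\cdot\eta=\Ad(g)\eta+\res(g^{-1}dg,\eta)K.
\end{equation}

For $\xi\in\g(\K)$, let $\Gr_\xi$ be the closed ind-subscheme whose
$R$-points are locally of the form $gs^0$ with
$\Ad(g^{-1})\xi\in\g(R[[t]])$. The line in $V\otimes R$ given by such a
point is stable under $\xi$.
\end{s}

\section{Proof of Theorem \ref{A}}\label{proofA}
\subsection{A general reduction}

\begin{s}
Let $k$ be an algebraically closed field, and let $Y\subset\Gr_G$ be a
closed ind-subscheme that meets each Schubert variety in a finite scheme.
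Let $\Sigma$ be a group of automorphisms of $\Gr_G$ acting trivially on $Y$.
By Theorem \ref{facts}, each $\tau\in\Sigma$ lifts to $\cL$, uniquely up to
a scalar. The lift acts on $\cL|_Y$ as multiplication by an invertible
function $c_\tau$.

We say that $\Sigma$ \emph{separates} $Y$ if, in addition, any two points of
$Y$ are distinguished by some $c_\tau$, and no nonzero tangent vector of $Y$
is killed by all the $dc_\tau$.
\end{s}

\begin{prop}\label{reduction}
Suppose that $\Sigma$ separates $Y$, and let $X$ be a $\Sigma$-stable
Schubert variety.

(i) The restriction $r_X:\Gamma(X,\cL)\to\Gamma(X\cap Y,\cL)$ is surjective.

(ii) Suppose also that $k=\C$, that $\Gr_G$ is an increasing union of
$\Sigma$-stable Schubert varieties, and that
$\Gamma(\Gr_G,\cL)\to\Gamma(Y,\cL)$ is injective. Then $r_X$ is bijective.
\end{prop}
\begin{proof}
Since $c_\tau c_{\tau'}$ is a scalar multiple of $c_{\tau\tau'}$, the
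$c_\tau$ span a subalgebra of the finite algebra $\cO(X\cap Y)$. This
subalgebra separates points and tangent vectors, so it is all of
$\cO(X\cap Y)$. Consequently, \emph{if a subspace of $\Gamma(X,\cL)$ is
stable under the lifts of $\Sigma$, its image under $r_X$ is an
$\cO(X\cap Y)$-submodule.} Apply this to the whole space. As $\cL$ is
globally generated, we get (i).

For (ii), let $X'\supset X$ be another $\Sigma$-stable Schubert variety, and
let $N$ be the kernel of $\Gamma(X',\cL)\to\Gamma(X,\cL)$. By Theorem
\ref{facts}(3), $r_{X'}(N)$ generates the module
\[\ker\bigl(\Gamma(X'\cap Y,\cL)\to\Gamma(X\cap Y,\cL)\bigr).\]
But $N$ is stable under the lifts of $\Sigma$, so $r_{X'}(N)$ is already a
submodule. Hence it equals this kernel.

Let $\sigma\in\ker r_X$, and extend it to a section $\sigma'$ on $X'$. Then
$r_{X'}(\sigma')\in r_{X'}(N)$. After subtracting an element of $N$, we may
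assume that $\sigma'\in\ker r_{X'}$. Repeating this along an exhausting
sequence, we extend $\sigma$ to a section on $\Gr_G$ that vanishes on $Y$.
Therefore $\sigma=0$.
\end{proof}

\subsection{The case of the maximal torus}
The group $T_{\ad}(k[[t]])$ acts on $\Gr_G$ by conjugation. It acts
trivially on $\Gr_T$ and normalizes the Iwahori subgroup, so it preserves
each Schubert variety. Using the adjoint torus makes the next lemma valid in
all characteristics.

\begin{lem}\label{torus}
Over any algebraically closed field $k$, the group $T_{\ad}(k[[t]])$
separates $\Gr_T$.
\end{lem}
\begin{proof}
The torus $T$ acts on the fiber of $\cL$ at $s^\mu$ by $\iota\mu$. These
characters are distinct, so points are separated.

Translation by $t^\mu$ commutes with each $\tau$, and hence changes $c_\tau$
by a constant factor. It is therefore enough to consider the tangent space
at $s^0$. Because $G$ is simply-connected, this space has the basis
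$\alpha_j\otimes t^{-m}$, where $1\le j\le r$ and $m\geq1$. We claim that
for $\tau=\omega_i(1-bt)$ with $b\in k$,
\begin{equation}\label{symbol}
d\log c_\tau(\alpha_j\otimes t^{-m})=\pm\delta_{ij}b^m.
\end{equation}

To see this, pull back along the map $\Gr_{SL_2}\to\Gr_G$ attached to
$\check\alpha_j$. View $\Gr_{SL_2}$ as a space of lattices $\Lambda$. Then
$\tau$ acts by $\mathrm{diag}((1-bt)^{\delta_{ij}},1)$. As $\check\alpha_j$
is long, $\cL$ pulls back to the determinant bundle, whose fiber on a given
Schubert variety is $\det(\Lambda/t^n\Lambda_0)^{-1}$ for $n\gg0$. Here
$\Lambda_0$ is the standard lattice. Our lift of $\tau$ agrees up to a
scalar with the natural action on this determinant.

Put $R=k[\epsilon]/(\epsilon^2)$ and $x=1+\epsilon t^{-m}$. The tangent
vector in question is the lattice $xR[[t]]\oplus x^{-1}R[[t]]$. We have
\[xR[[t]]/t^nR[[t]]\cong R[t]/(t^n-\epsilon t^{n-m}),\]
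and $1-bt$ has determinant $1-\epsilon b^m$ on this module. This proves
(\ref{symbol}).

If $\sum\eta_{j,m}\,\alpha_j\otimes t^{-m}$ is killed by all the $dc_\tau$,
then $\sum_m\eta_{i,m}b^m=0$ for all $i$ and $b$. Since $k$ is infinite, all
the $\eta_{i,m}$ vanish.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A} and Corollary \ref{flat}]
Take $X$ over $\Z$. The formation of $X^T$ commutes with base change. This
scheme is projective with finite fibers, hence finite over $\Z$. Thus
\[r_X:\Gamma(X,\cL)\to\Gamma(X^T,\cL)\]
is a map of finitely generated abelian groups, compatible with every base
change.

By Lemmas \ref{fixed} and \ref{torus} and Proposition \ref{reduction}(i),
$r_X$ is surjective over every algebraically closed field. So it is
surjective. By (\ref{FKS}) and Proposition \ref{reduction}(ii), it is
injective over $\C$. Its source is free, so it is injective. Base change to
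$k$ gives the theorem.

In particular $\Gamma(X^T,\cL)$ is free, and $X^T$ is flat. Over any field,
the part of $\Gamma(X^T,\cL)$ supported at $s^\mu$ is its $\iota\mu$-weight
space. This gives the corollary.
\end{proof}

\section{Proof of Theorem \ref{B}}\label{proofB}
From now on we work over $\C$. Let $u\in\g(\K)$ be regular semisimple with
$\Gr_u\ne\emptyset$. Its centralizer $J$ is a maximal torus of $G$ over
$\K$, with Lie algebra $\fj\subset\g(\K)$. Let $J_\K\subset G_\K$ be its
loop group and $\hat J\subset\hat G$ the preimage of $J_\K$. A
\emph{$\hat J$-module} is a representation of the group functor $\hat J$ in
which the central $\G_m$ acts by homotheties. Both $V_u=V(\Gr_u)$ and $V$
are $\hat J$-modules. We must show that the natural map
\[\kappa_u:V_u\to V\]
is bijective.

\subsection{The Heisenberg groups}

\begin{s}\label{heis}
The torus $J$ becomes conjugate to $T$ over $\C((z))$, where $z^n=t$ for
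some $n$. So $J_\K(R)$ is the subgroup of $T(R((z)))$ fixed by the
substitution $z\mapsto e^{2\pi i/n}z$ combined with some element $w$ of the
Weyl group. The usual factorization of invertible Laurent series gives
\[J_\K=J^-\times H\times J^+,\qquad \fj=\fj_-\oplus\fj_0\oplus\fj_+ .\]
Here $\fj_-$ and $\fj_+$ involve the negative and the positive powers of
$z$, and $\fj_0=\ft^w$. The group $J^-=\exp\fj_-$ is formal,
$J^+=\exp\fj_+$ is pro-unipotent, and $H$ consists of the fixed elements
$z^\mu x$ with $\mu\in R_G$ and $x\in T$. For these elements $w\mu=\mu$. The
neutral component $H^0$ is a torus with Lie algebra $\fj_0$. We put
$J^0=H^0\times J^+$. This is the reduced neutral component of $J_\K$.

For $h\in J(\K)$ and $\eta\in\fj$, the form $(h^{-1}dh,\eta)$ does not
change when $h$ and $\eta$ are conjugated by an element of $G(\C((z)))$,
because $\Ad(h)\eta=\eta$. So (\ref{cocycle}) can be computed in $T$. We
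find that the preimages of $\fj_-$ and $\fj_+$ in $\hat\g$ are abelian, that
the bracket puts $\fj_-$ and $\fj_+$ in duality, and that both commute with
the preimage $\hat H$ of $H$. Moreover, a lift of $z^\mu x\in H$ commutes
with $\fj_0$ only if $\mu=0$.
\end{s}

The next lemma is a standard form of the Stone--von Neumann theorem.

\begin{lem}\label{SvN}
Every $\hat J$-module is semisimple. An irreducible one is determined by the
character through which the center of $\hat H$ acts.
\end{lem}
\begin{proof}
The extension splits uniquely over $J^+$. In a $\hat J$-module $E$, the
algebra $\fj_+$ then acts locally nilpotently, and each vector is killed by
an open subspace of $\fj_+$. Hence
$E=\mathrm{Sym}(\fj_-)\otimes E^{\fj_+}$, the first factor being the
irreducible Fock module \cite[Lemma 9.13]{Kac}. The groups $J^\pm$ act by
exponentiating their Lie algebras. So it suffices to prove the assertions
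for the algebraic $\hat H$-modules $E^{\fj_+}$.

Let $A\subset H$ be maximal among the subgroups that contain $H^0$ and have
commutative preimage $\hat A$. By \ref{heis} we have $A\subset T^w$, so
$\hat A$ is a diagonalizable algebraic group. It contains the center
$\hat C$ of $\hat H$. The commutator defines a homomorphism from $H$ to the
character group of $\hat A/\hat C$. Its kernel is $A$, by maximality. It is
surjective, because the characters in its image have trivial common kernel.

Fix a character $\zeta$ of $\hat C$ that is the identity on $\G_m$. We have
shown that $H/A$ permutes simply transitively the extensions of $\zeta$ to
$\hat A$. Thus a module with central character $\zeta$ is induced from any
one of its $\hat A$-eigenspaces. It is a direct sum of copies of the
irreducible module induced from one such extension.
\end{proof}

\subsection{Arcs with given characteristic polynomial}

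\begin{s}\label{kostant}
Let $\chi=(P_1,\dots,P_r):\g\to\mathbb A^r$ be given by homogeneous
generators of $\C[\g]^G$, and let $\nabla_j:\g\to\g$ be the gradient of
$P_j$. We use the following results of Kostant \cite{Ko2}; see also
\cite[\S\S1.2, 2.1]{Ngo}. The restriction of $\chi$ to $\g^{\reg}$ has a
section. For regular $x$, the $\nabla_j(x)$ form a basis of the centralizer
of $x$. Finally, the action map
\begin{equation}\label{smooth}
G\times\g^{\reg}\to\g^{\reg}\times_{\mathbb A^r}\g^{\reg}
\end{equation}
is smooth and surjective.

Put $a=\chi(u)$. It lies in $\cO^r$, since $\Gr_u\neq\emptyset$. The field
$\K$ is $C_1$, so $H^1(\K,J)=0$, and all elements of $\g(\K)$ over $a$ are
conjugate under $G(\K)$. We may therefore \emph{assume that $u\in\g(\cO)$
and that $u(0)$ is regular.}

Let $\g_\cO$ be the scheme of arcs in $\g$. Define closed subschemes
$S\subset S_N\subset\g_\cO$ by
\[S(R)=\{\xi\in\g(R[[t]]):\chi(\xi)=a\},\qquad
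S_N(R)=\{\xi:\chi(\xi)\equiv a\bmod t^N\}.\]
Call $\xi$ \emph{regular} if $\xi(0)\in\g^{\reg}(R)$. Call $\xi\in S(R)$
\emph{liftable} if $\xi=\Ad(g^{-1})u$ for some $g\in\hat G(R)$.
\end{s}

\begin{lem}\label{lift}
(i) A regular point of $S(R)$ has the form $\Ad(h)u$ with $h\in G_\cO$,
\'etale locally on $R$. Two regular points of $S(\C)$ that agree modulo
$t^m$ are conjugate by an element of $G(\cO)$ congruent to $1$ modulo $t^m$.

(ii) If $R$ is Artinian or $R=\C[[s]]$, then every point of $S(R)$ is
liftable.
\end{lem}
\begin{proof}
Part (i) follows from (\ref{smooth}) and Hensel's lemma.

For (ii), the elements of $G$ that conjugate $u$ to $\xi$ form a $J$-torsor
over $R((t))$. The ring $R((z))$ is either local or a localization of
$\C[[s,z]]$, so its Picard group is trivial. The class of the torsor
therefore lies in $H^1(\Z/n,J(R((z))))$. Now $R((z))^\times$ is the product
of $\C((z))^\times$ and a Galois-stable uniquely divisible group, namely
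$1+\fm_R((z))$ in the first case and $1+s\C[[s,z]]$ in the second. So this
cohomology group equals $H^1(\Z/n,J(\C((z))))\subset H^1(\K,J)=0$. The
resulting point of $G_\K(R)$ lifts to $\hat G(R)$, because $R$ is local.
\end{proof}

\begin{lem}\label{retract}
There are integers $N>\nu\geq0$ and a $G_\cO$-equivariant retraction
$\rho:S_N\to S$ such that $\rho(\xi)(0)=\xi(0)$, and such that, for
$m\ge N$, the congruence $\xi\equiv\xi'\bmod t^m$ implies
$\rho(\xi)\equiv\rho(\xi')\bmod t^{m-\nu}$.
\end{lem}
\begin{proof}
By invariance, there is a polynomial map $\Psi$ with
\[\chi\Bigl(x+\sum_jc_j\nabla_j(x)\Bigr)=\Psi(\chi(x),c),\qquad
\Psi(b,c)=b+D(b)c+O(c^2).\]
Here $D(\chi(x))$ is the Gram matrix of the $\nabla_j(x)$. The $\nabla_j(u)$
form a basis of the Cartan subalgebra $\fj$, so $D(a)$ is invertible over
$\K$. Choose $\nu\ge0$ such that $t^\nu D(a)^{-1}$ is integral, and put
$N=2\nu+1$.

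If $b\in R[[t]]^r$ is congruent to $a$ modulo $t^N$, then
\[c\mapsto c-D(a)^{-1}(\Psi(b,c)-a)\]
preserves $t^{\nu+1}R[[t]]^r$ and is a $t$-adic contraction there. Let
$c(b)$ be its fixed point. It is functorial in $R$, and $c(a)=0$. If
$b\equiv b'\bmod t^m$, the two contractions agree modulo $t^{m-\nu}$, and so
do their fixed points. Now set
$\rho(\xi)=\xi+\sum_jc_j(\chi(\xi))\nabla_j(\xi)$.
\end{proof}

We fix $N$, $\nu$ and $\rho$ from now on.

\begin{s}\label{inputs}
We need two published results.

(a) The map $\g(\cO/t^N)\to(\cO/t^N)^r$ induced by $\chi$ is flat with
integral fibers. Indeed, its zero fiber is a jet scheme of the nilpotent
cone, and is an integral complete intersection of codimension $rN$ by
\cite{Mu} and its appendix by Eisenbud and Frenkel. The components of the
map are homogeneous. So the map is flat, and the coordinate ring of any
fiber has that of the zero fiber as its associated graded ring.

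(b) For every $q>0$, the continuous relative Lie algebra cohomology
\[H^q\bigl(\g[[t]],\g;V\otimes\C[\g_\cO]\bigr)\]
vanishes, where $\C[\g_\cO]$ is the symmetric algebra of the continuous dual
of $\g[[t]]$. This is \cite[Theorem E, \S11]{FGT}, applied to the basic
representation.

By (a), $S_N$ is integral. Let $U\subset\g(\cO)$ be a finite-dimensional
subspace containing all polynomials of degree less than $N$, and put
$Z_U=U\cap S_N$. This is the product of a fiber in (a) with an affine space,
so it is an integral affine variety. Its regular points form a nonempty open
subset $Z_U^{\reg}$.
\end{s}

\begin{lem}\label{invariants}
Every $G_\cO$-invariant element of $V\otimes\C[S_N]$ lies in
$v_0\otimes\C[S_N]$.
\end{lem}
\begin{proof}
By (a), $S_N$ is cut out of $\g_\cO$ by a finite regular sequence of
invariant functions. Divide by these functions one at a time. The long exact
sequences show that the vanishing (b) persists at each step, and that each
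map on $H^0$ is surjective. So our invariant extends to an equivariant
morphism $f:\g_\cO\to V$.

For $\xi\in\ft(\cO)$, the vector $f(\xi)$ is fixed by $T(\cO)$. The
Frenkel--Kac--Segal decomposition gives $V^{T(\cO)}=\C v_0$. Every arc $\xi$
with $\xi(0)$ regular semisimple is $G(\cO)$-conjugate into $\ft(\cO)$, and
these arcs are dense. Hence $f$ takes its values in $\C v_0$.
\end{proof}

\subsection{Multiplicity one}

\begin{prop}\label{one}
Every map of $\hat J$-modules $\phi:V_u\to V$ is a scalar multiple of
$\kappa_u$.
\end{prop}
\begin{proof}
Let $\xi=\Ad(g^{-1})u\in S(R)$ be liftable. Then $gv_0$ is an $R$-point of
the total space of $\cL^{-1}|_{\Gr_u}$. Evaluating sections at this point
defines $\delta(g)\in V_u\otimes R$, and $\kappa_u(\delta(g))=gv_0$. Put
\[f(\xi)=g^{-1}\phi(\delta(g))\in V\otimes R.\]
Any other choice of $g$ has the form $jg$ with $j\in\hat J(R)$, and
$\delta(jg)=j\delta(g)$. So $f(\xi)$ is well defined. It is functorial in
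$R$, and
\[f(\Ad(h)\xi)=hf(\xi)\qquad(h\in G_\cO(R)).\]
Let $V'\subset V$ be the finite-dimensional $G_\cO$-submodule generated by
$f(u)$.

\medskip\noindent\emph{Step 1. For each $U$ as in \ref{inputs}, there is a
morphism $f_U:Z_U\to V'$ that agrees with $f\circ\rho$ on Artinian points.}

By Lemma \ref{lift}(i) and \'etale descent, $f\circ\rho$ defines a morphism
$f_U:Z_U^{\reg}\to V'$. It agrees with $f\circ\rho$ at each $R$-point of
$Z_U^{\reg}$ where the latter is defined. Fix $\ell\in V^*$, and write
$\ell f_U=p/q$, where $p,q\in\C[Z_U]$, $q\neq0$, and $q$ vanishes outside
$Z_U^{\reg}$.

Let $x$ be a closed point of $Z_U$, with local ring $\cO_x$. By Lemma
\ref{lift}(ii), the values of $\ell f\rho$ on the infinitesimal
neighborhoods of $x$ define an element $\hat f$ of the completion
$\hat\cO_x$. Consider a local homomorphism $\gamma:\hat\cO_x\to\C[[s]]$ with
$\gamma(q)\neq0$, and view it as a point of $Z_U$. By the same lemma,
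$\ell f(\rho(\gamma))\in\C[[s]]$ is defined. Reducing modulo powers of $s$,
we see that it equals $\gamma(\hat f)$. Passing to $\C((s))$, we see that it
equals $\gamma(p)/\gamma(q)$.

It follows that $q(q\hat f-p)$ is killed by every local homomorphism to
$\C[[s]]$. As $Z_U$ is a variety, $\hat\cO_x$ is reduced and $q$ is not a
zero divisor in it. So $q\hat f=p$. By faithful flatness $p/q$ lies in
$\cO_x$, and its image in $\hat\cO_x$ is $\hat f$. Since $x$ and $\ell$ were
arbitrary, Step 1 follows.

\medskip\noindent\emph{Step 2. We have $f(u)\in\C v_0$.}

Choose $m\geq N$ such that the elements of $G(\cO)$ congruent to $1$ modulo
$t^{m-\nu}$ act trivially on $V'$. Let $U$ be the space of polynomials of
degree less than $m$. Let $\tilde f:S_N\to V'$ be truncation modulo $t^m$
followed by $f_U$. By Lemmas \ref{retract} and \ref{lift}(i),
$\tilde f(\xi)=f(\rho(\xi))$ for every regular $\xi\in S_N(\C)$. These
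points are dense in the integral scheme $S_N$, so $\tilde f$ is
$G_\cO$-equivariant. Lemma \ref{invariants} now gives
$f(u)=\tilde f(u)\in\C v_0$.

\medskip\noindent\emph{Step 3. Conclusion.}

For $\phi=\kappa_u$, the function $f$ is constant with value $v_0$.
Subtracting a multiple of $\kappa_u$ from $\phi$, we may thus assume that
$f(u)=0$, and so $V'=0$. Any Artinian point $\xi$ of $S$ lies in some $Z_U$
and satisfies $\rho(\xi)=\xi$. By Step 1, $f(\xi)=0$. Hence, for each
$\ell\in V^*$, the section $\ell\circ\phi\in\Gamma(\Gr_u,\cL)$ vanishes at
every Artinian point of $\Gr_u$. It is therefore zero, and so $\phi=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The image of $\kappa_u$ is nonzero and, by Lemma \ref{SvN}, semisimple. By
Proposition \ref{one} it has only scalar endomorphisms, so it is
irreducible. The same holds for each $t^mu$ with $m\geq0$, and these
elements have the same centralizer $J$. The fibers $\Gr_{t^mu}$ increase
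with $m$, and each Schubert variety lies in one of them. Thus $V$ is an
increasing union of irreducible $\hat J$-modules. It is therefore
irreducible, and $\kappa_u$ is surjective.

Let $\zeta$ be the character by which the center of $\hat H$ acts on $V$.
This center acts trivially on $\Gr_G\subset\mathbb P(V)$, and by $\zeta$ on
$\cL^{-1}$. So it acts by $\zeta$ on $V_u$. By Lemma \ref{SvN}, $V_u$ is a
direct sum of copies of $V$. By Proposition \ref{one} there is only one
copy. Hence $\kappa_u$ is bijective, and so is its dual (\ref{Q1}).
\end{proof}

\section{Proof of Theorem \ref{C}}\label{proofC}
\subsection{A normal form}

\begin{s}\label{normal}
Let $u\in\g(\cO)$ be regular semisimple with $u(0)$ regular. Conjugating by
$G$, we may assume that the semisimple part of $u(0)$ lies in $\ft$, with
centralizer a standard Levi subgroup $M$. Let $\fm=\mathrm{Lie}\,M$. Since
$\ad\,u(0)$ is invertible on $\g/\fm$, a further conjugation by $G(\cO)$
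puts $u$ in $\fm(\cO)$. Write $\fm=\fz\oplus\bigoplus_i\fm_i$, with $\fz$
central and the $\fm_i$ simple. The component of $u$ in $\fm_i(\cO)$ is
\[u_i=e_i+tb_i+O(t^2),\]
where $e_i$ is regular nilpotent in $\fm_i$. We may take $e_i$ to be the sum
of the simple root vectors of $\fm_i$.

By \ref{kostant}, the $\nabla_j(u)$ form an $\cO$-basis of
$\fj\cap\g(\cO)$. As the $\nabla_j$ are equivariant polynomial maps, we
obtain
\begin{equation}\label{contain}
\Gr_u\subset\Gr_\eta\qquad\text{for all }\eta\in\fj\cap\g(\cO).
\end{equation}
In particular this applies to $\eta=u_i$.
\end{s}

\subsection{Fibers of dimension zero}

\begin{lem}\label{zero}
Let $u\in\g(\K)$ be regular semisimple, with $\Gr_u$ nonempty of dimension
zero. Then $J^0(\C)$ separates $\Gr_u$.
\end{lem}
\begin{proof}
The statement is invariant under conjugation, so take $u$ as in
\ref{normal}.

We first check that every $\xi\in S(\C)$ is regular; compare \cite[\S4]{KL}.
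Choose $U$ containing $\xi$, and a point $\gamma\in Z_U(\C[[s]])$ through
$\xi$ whose generic point is regular. By Lemma \ref{lift}(ii),
$\rho(\gamma)=\Ad(g^{-1})u$ for some $g$. The point
$gs^0\in\Gr_u(\C[[s]])$ is constant, since $\dim\Gr_u=0$. So $\rho(\gamma)$
is conjugate to $\xi$ under $G_\cO(\C[[s]])$, and $\xi$ is regular.

Lemma \ref{lift}(i) now shows that $\Gr_u(R)=J_\K(R)s^0$ for Artinian $R$.
The connected reduced group $J^0$ fixes $s^0$ and commutes with $J_\K$.
Hence it acts trivially on $\Gr_u$. Also, every tangent vector at a point
$x$ has the form $\exp(\epsilon\eta)x$ with $\eta\in\fj_-$. By
(\ref{cocycle}), the value of $d\log c_\tau$ on this vector is
$\pm\res(\tau^{-1}d\tau,\eta)$. If $\eta\neq0$, this is nonzero for some
$\tau\in J^+(\C)$, by \ref{heis}.

It remains to separate points. They lie in $\Gr_M(\C)$, since $J\subset M$
over $\K$, and they are exactly the points of $\Gr_M(\C)$ fixed by
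$u'=\sum u_i$. Each component of the reduced ind-scheme of $\Gr_M$ is an
increasing union of connected projective $M_\cO$-varieties. On each of
these, $u'$ generates an action of $\G_a$, because $u'(0)$ is nilpotent. The
fixed locus of such an action is connected \cite{Ho}. So each component of
$\Gr_M$ contains at most one point of $\Gr_u$.

These components are indexed by $R_G/R_M$. On the one containing $s^\mu$,
the torus $Z(M)^0\subset J^0$ acts on $\cL$ by the restriction of
$\iota\mu$. Since $R_G\cap\fz^\perp=R_M$, different components give
different characters.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(i)]
Since $u\in\g(\cO)$, we have $s^0\in\Gr_u$. So $J^0\subset G_\cO$, and every
$\oGr^\lambda$ is $J^0$-stable. Translate the component of $\oGr^\lambda$ to
$\Gr_G$ as in \ref{components}. This replaces $u$ by an element with the
same characteristic polynomial, hence by a $G(\K)$-conjugate. Now apply
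Proposition \ref{reduction}(ii). Its hypotheses hold by Lemma \ref{zero} and
Theorem \ref{B}.
\end{proof}

\subsection{Fibers of positive dimension}
Take $u$ as in \ref{normal}. Let $h_i$ and $r_i$ be the Coxeter number and
the rank of $\fm_i$, and let $\eta_i$ be a highest root vector of $\fm_i$.

\begin{lem}\label{positive}
If $\dim\Gr_u>0$, then $(b_i,\eta_i)=0$ for some $i$.
\end{lem}
\begin{proof}
Suppose not, so that each $b_i$ has a nonzero component in the lowest root
space of $\fm_i$. Conjugate $u_i$ by the element of the torus on which all
simple roots of $\fm_i$ take the value $t^{1/h_i}$. The result is
$t^{1/h_i}(x_i+O(t^{1/h_i}))$, where $x_i$ is a cyclic element of $\fm_i$.
By \cite{Ko1}, $x_i$ is regular semisimple, and multiplication of $x_i$ by
$e^{2\pi i/h_i}$ is induced by a Coxeter element. So the roots of $\fm_i$
have valuation $1/h_i$ on $u$, and $\dim\fj_0=\dim\fz$. The roots outside
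$\fm$ have valuation $0$. As $\fm_i$ has $r_ih_i$ roots, the discriminant of
$u$ has valuation $\sum r_i=r-\dim\fj_0$. The dimension formula (\cite{Bez},
\cite[\S3.7]{Ngo})
\[2\dim\Gr_u=\mathrm{val}\,\mathrm{disc}(u)-(r-\dim\fj_0)\]
then gives $\dim\Gr_u=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}(ii)]
Write $(y_0,y)$ for the vector $y_0v_0+(y\otimes t^{-1})v_0$ of $V$, where
$y_0\in\C$ and $y\in\g$. An element $\xi_0+t\xi_1+\cdots$ of $\g(\cO)$ acts
by
\[(y_0,y)\mapsto\bigl((\xi_1,y),[\xi_0,y]\bigr).\]
The variety $\oGr^\theta$ is the closure of the $G(\cO)$-orbit of the line
through $(0,e_{\check\theta})$. On it, $y$ lies in the closure of the
minimal nilpotent orbit.

Choose $i$ as in Lemma \ref{positive}. The linear form $p=(\eta_i,y)$ is a
nonzero section of $\cL$ on $\oGr^\theta$. We show that it vanishes at every
point of $\oGr^\theta\cap\Gr_u$ with values in an Artinian ring $R$.

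Suppose first that $y$ is nonzero modulo the maximal ideal $\fm_R$. Then
$y=\Ad(g)e_{\check\theta}$ for some $g\in G(R)$. Since $\eta_i$ commutes
with $u(0)$, it is the constant term of a linear combination of the
$\nabla_j(u)$. So (\ref{contain}) gives $[\eta_i,y]\in Ry$. Thus
$\Ad(g^{-1})\eta_i$ lies in the parabolic subalgebra that stabilizes the
line through $e_{\check\theta}$. This subalgebra is orthogonal to
$e_{\check\theta}$, and so $p=0$.

Suppose now that $y\in\g\otimes\fm_R$, and normalize $y_0=1$. Applying
(\ref{contain}) to $u_i$ gives
\[[e_i,y]=\beta y,\qquad\beta=(b_i,y).\]
Put $m=2h_i-2$, and choose a lowest root vector $\eta_i^-$ of $\fm_i$ with
$(\ad\,e_i)^m\eta_i^-=\eta_i$. Then $p=\beta^m(\eta_i^-,y)$. As $b_i$ has no
component along $\eta_i^-$, a comparison of heights shows that
$(\ad\,e_i)^{m-1}b_i\in\C\eta_i$. Hence
\[\beta^m=\bigl(b_i,(\ad\,e_i)^{m-1}y\bigr)=cp\]
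for some $c\in\C$. Therefore $p\,(1-c(\eta_i^-,y))=0$. The second factor is
a unit, so $p=0$.
\end{proof}

\end{document}
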